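# Density of the Lawrence–Krammer representation at arbitrary parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n\ge4$ we determine exactly the pairs $(q,t)\in(\mathbb C^*)^2$ at which the Zariski closure of the Lawrence–Krammer image of the braid group $B_n$ contains the special linear group. Roots of unity are included. We deduce a necessary and sufficient condition for density in the compact unitary group, and a density theorem for indefinite unitary groups. We also treat the two reducibility curves that depend on $n$.

## 1. Introduction

Let $\rho:B_n\to GL(V)$ be the Lawrence–Krammer representation at $(q,t)\in(\mathbb C^*)^2$, in the convention of [Bu, St]. Its dimension is $p=\binom n2$. Put $\Gamma=\rho(B_n)$, and let $G$ be the Zariski closure of $\Gamma$. If $|q|=|t|=1$, then $\Gamma$ preserves a Hermitian form $J$ (Budney [Bu], Song [So]).

### Previous results

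* Marin [M1] proved that $G=GL(V)$ for generic parameters. He later found the generic closures of all Birman–Murakami–Wenzl (BMW) representations [M2].
* Stoimenow [St, Theorem 1] proved that $\Gamma$ is dense in $U(p)$ if $q,t$ are multiplicatively independent, $J$ is definite and $\rho$ is irreducible. He also stated a refinement in which certain monomials in $q,t$ are assumed not to be roots of unity.
* Larsen, Rowell and Wang [LRW] classified the irreducible, tensor indecomposable compact groups that are infinite modulo scalars and generated by a conjugacy class with three eigenvalues. They assume that the spectrum contains no coset of a nontrivial group of roots of unity. If the eigenvalues are not in geometric progression, the group contains the special unitary group. Their method extends to reductive groups with a semisimple generator, so it covers many non-generic parameters. They and Larsen–Rowell [LR] computed closed images of unitary BMW representations coming from quantum groups at roots of unity.
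* The reducible parameters were studied by Levaillant–Wales [LW] and Rui–Si [RS].

None of these results gives a criterion valid for all $(q,t)$. We prove one.

### New results

Throughout, $n\ge4$. (For $n=3$, an irreducible image is a hypergeometric group up to scalars, so [BH] applies.)

**Theorem A.** *Let $q,t\in\mathbb C^*$. Then $G\supseteq SL(V)$ if and only if*
$$(q-1)(t^2-1)(qt+1)(q^nt+1)(q^nt^2-1)\ne0$$
*and, when $n\in\{4,5\}$, also $q^3t\neq1$. In that case $G=GL(V)$ if and only if $-t(-q)^n$ is not a root of unity.*

**Theorem B.** *Let $|q|=|t|=1$ and $q\ne1$. Let $\overline\Gamma$ be the Euclidean closure of $\Gamma$.*

1. *Suppose $J$ is definite. Then $\overline\Gamma\supseteq SU(J)$ if and only if $t\ne-1$ and, when $n\in\{4,5\}$, also $q^3t\ne1$.*
2. *Suppose the conditions of Theorem A hold and $q,t$ are not both roots of unity. Then $\overline\Gamma\supseteq SU(J)$, whatever the signature of $J$.*
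3. *Suppose the conditions of Theorem A hold and $q,t$ are both roots of unity. Then either $\overline\Gamma\supseteq SU(J)$, or $J$ is indefinite and $\Gamma$ is discrete.*

*When $\overline\Gamma\supseteq SU(J)$, we have $\overline\Gamma=\{g\in U(J):\det g\in\overline{\langle -t(-q)^n\rangle}\}$.*

Proposition 3 describes the definite region by explicit linear inequalities.

Both theorems follow from a result that allows $V$ to be reducible. Assume
$$q\ne1,\qquad t\ne\pm1,\qquad qt\ne-1. \tag{$*$}$$
Then $V$ has a unique maximal submodule $R$. Its dimension is $1$ if $q^nt=-1$, is $n-1$ if $q^nt^2=1$, and is $0$ otherwise (Lemma 2). Put $L=V/R$.

**Theorem C.** *Assume $(*)$. Then $G$ contains $\{g\in SL(V):g|_R=\mathrm{id}\}$, except in the following cases:*

* **(E1)** *$n\le6$ and $q^3t=1$;*
* **(E2)** *$n=4$ and $q^2t=1$;*
* **(E3)** *$n=4$ and $t=q$ is a primitive tenth root of unity.*

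*In these cases the image of $G$ in $GL(L)$ does not contain $SL(L)$.*

What is new is the completeness of these lists. The proof covers non-semisimple generators, eigenvalues in geometric progression, opposite eigenvalues, and all pairs of roots of unity. I do not claim that the exceptional representations themselves are new. In particular, (E1) reflects the relation between BMW and Temperley–Lieb algebras found in [LR].

Case (E1) also corrects the refinement stated in the section "Generalizations" of the 2008 text of [St]. Take $n=5$, $t=q^{-3}$ and $q=e^{2\pi\mathrm i\alpha}$ with $\alpha\in(0,1/4)$ irrational. The form is definite by Proposition 3 and the hypotheses of that refinement hold, but the image is not dense. Theorem 1 of [St] is unaffected.

I do not decide the alternative in Theorem B(3) for indefinite $J$. Discreteness does occur, for instance when $q,t$ are sixth roots of unity.

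The proof shows that the identity component of the closure is normalized by a *pseudo-reflection*, that is, an invertible $r$ with $\operatorname{rank}(r-1)=1$. It then uses the following result.

**Theorem BH** ([BH, Proposition 6.4]; see also [Ka, Chapter 1]). *A connected algebraic subgroup of $SL(L)$ that acts irreducibly and is normalized by a pseudo-reflection is $SL(L)$, $SO(L)$ or $Sp(L)$.*

The idea of testing finiteness by the definiteness of all Galois conjugates is also taken from [BH].

## 2. The module and its form

Put
$$\tau=-t,\qquad c=\tau q^2,\qquad d=q^2-q,\qquad h(x)=(x-1)(x+q).$$
Condition $(*)$ reads $q\ne1$, $\tau^2\ne1$, $q\tau\ne1$.

The module $V=V_n$ has basis $v_{jk}$, $1\le j<k\le n$. For $j<i$ and $k>i+1$,
$$
\begin{aligned}
\sigma_iv_{i,i+1}&=c\,v_{i,i+1},\\
\sigma_iv_{ik}&=v_{i+1,k},&\quad \sigma_iv_{i+1,k}&=qv_{ik}+(1-q)v_{i+1,k}+d\,v_{i,i+1},\\
\sigma_iv_{ji}&=v_{j,i+1},& \sigma_iv_{j,i+1}&=qv_{ji}+(1-q)v_{j,i+1}+\tau d\,v_{i,i+1},
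\end{aligned}\tag{1}
$$
and $\sigma_i$ fixes the other basis vectors. We read off three facts.

* Every $v_{jk}$ lies in the orbit of $v_{12}$.
* The eigenvalues of $\sigma_i$ are $1,-q,c$, with multiplicities $\binom{n-1}2,\ n-2,\ 1$. Hence $\det\sigma_i=-t(-q)^n$.
* $V_k\subset V_n$ is a $B_k$-submodule. The quotient is a direct sum of $n-k$ unreduced Burau modules and trivial modules.

Let $q\ne1$. By (1),
$$h(\sigma_i)x=d\,f_i(x)\,v_{i,i+1}\tag{2}$$
for a linear form $f_i$ with $f_i\circ\sigma_i=cf_i$. Its values are
$$f_i(v_{ik})=1,\qquad f_i(v_{ji})=\tau,\qquad f_i(v_{i,i+1})=\frac{(c-1)(q\tau+1)}{q-1},$$
and it vanishes on basis vectors whose indices avoid $i$ and $i+1$.

### The form

Over $\mathbb Q(q,\tau)$, with the involution inverting $q$ and $\tau$, there is a nonsingular invariant sesquilinear form [Bu, So]. We take it to be linear in the first variable.

Since $c$ is a simple eigenvalue of $\sigma_1$, the linear form $\langle\cdot,v_{12}\rangle$ is a multiple of $f_1$. This multiple determines the whole form, because $v_{12}$ generates $V$. As all $v_{i,i+1}$ have the same norm, we may normalize so that
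$$\langle x,v_{i,i+1}\rangle=f_i(x)/(q\tau)\quad\text{for all }i.\tag{3}$$
The nonzero element $\langle v_{12},v_{12}\rangle$ is then fixed by the involution. By uniqueness, the form is Hermitian.

Let $J=J_n$ be the Gram matrix. Each row of $J$ has the form $(q\tau)^{-1}f_1\circ g$ with $g\in B_n$. So $J$, and the matrix identity expressing its invariance, specialize to all $(q,\tau)$ with $q\ne1$.

At such a point, $R=\ker J$ is a proper submodule. Any proper submodule omits $v_{12}$, so by (2) it is killed by $f_1$, and therefore lies in $R$. Thus **$R$ is the unique maximal submodule**, and $L=V/R$ is irreducible.

Write $q=e^{2\pi\mathrm i\alpha}$ and $\tau=e^{2\pi\mathrm i\beta}$, and set
$$S=\sin\pi\alpha,\qquad [m]=\frac{\sin\pi m\alpha}{S},\qquad a_k=\sin\pi(k\alpha+\beta),\qquad b_k=\sin\pi(k\alpha+2\beta),$$
$$P_k=\frac{2\cos(\pi\beta)\,a_1b_k}{S\,b_{k-1}},\qquad Q_k=\frac{a_kb_k}{S\,a_{k-1}}.$$

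**Lemma 1.** *For generic real $\alpha,\beta$, the form has an orthogonal basis with norms*
$$[k-1]Q_k\quad(2\le k\le n),\qquad \frac{[j+1]}{[j]}P_k\quad(3\le k\le n,\ 1\le j\le k-2).$$
*Up to a nonzero constant times a monomial,*
$$\det J_n=(q-1)^{-p}(\tau+1)^{\binom{n-1}2}(q\tau-1)^{\binom{n-1}2-1}(q^n\tau-1)(q^n\tau^2-1)^{n-1}.\tag{4}$$
*This formula also holds for $n=3$. If $q^n\tau^2=1$ and $q\ne1$, then $\operatorname{rank}J_n\le\binom{n-1}2$.*

*Proof.* Call $u_1,\dots,u_m$ a *chain* if, for each $j<m$, some isometry sends $u_j\mapsto u_{j+1}$ and $u_{j+1}\mapsto qu_j+(1-q)u_{j+1}$ and fixes the other $u_l$.

In a chain, invariance shows that $A=\langle u_j,u_j\rangle$ and $C=\langle u_j,u_l\rangle$ for $j<l$ do not depend on the indices. It also gives $A-C=\bar q(A-\bar C)$. Hence $C=A-q^{-1/2}P$, where $P=\operatorname{Im}(C)/S$ is real. Put
$$Q=[m]A-[m-1]P=\operatorname{Im}(q^{m/2}C)/S.$$
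The vector $\zeta=\sum_j q^{-j}u_j$ is fixed by the given isometries, and
$$\langle\zeta,u_j\rangle=q^{-(m+1)/2}Q,\qquad\langle\zeta,\zeta\rangle=[m]Q.\tag{5}$$
The differences $u_j-u_{j+1}$ are orthogonal to $\zeta$. Their Gram matrix is tridiagonal, with diagonal entries $[2]P$ and adjacent entries of modulus $|P|$. Its leading minors are therefore $[j+1]P^j$. So the span of the chain has an orthogonal basis with norms $[j+1]P/[j]$ for $j<m$, and $[m]Q$. The change of basis to the differences and $\zeta$ has determinant of modulus $|[m]|$. Hence the Gram determinant of the chain is $P^{m-1}Q$.

Fix $k\ge3$, and let $u_j$ be the projection of $v_{jk}$ to the orthogonal complement of $V_{k-1}$. These vectors form a chain of length $k-1$. We claim that its invariants are $P=P_k$ and $Q=Q_k$.

*Computation of $P$.* The vectors
$$y_l=v_{1l}-v_{2l}+\frac{q-1}{q\tau+1}v_{12}\qquad(l\ge3)$$
form a chain. The vectors $y_3,\dots,y_k$ are a basis of the $(-q)$-eigenspace of $\sigma_1$ in $V_k$. Using $\sigma_1v_{13}=v_{23}$ and (3),
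$$\langle y_4,y_3\rangle=-(1+q)\frac{f_2(y_4)}{q\tau}=\frac{\gamma}{q\tau},\qquad \gamma=\frac{(1+q)(1+\tau)}{1+q\tau}=\frac{[2]\cos\pi\beta}{\cos\pi(\alpha+\beta)}.$$
So this chain has $C=\gamma q\tau$, and the Gram determinant of $y_3,\dots,y_k$ is $(\gamma b_2/S)^{k-2}b_k/b_2$.

The projection of $y_k$ is $u_1-u_2$. Distinct eigenspaces of $\sigma_1$ are orthogonal, so the norm of this projection is the ratio of two successive Gram determinants. This ratio is $\gamma b_2b_k/(Sb_{k-1})=[2]P_k$. Thus $P=P_k$.

*Computation of $Q$.* Put $z_k=\sum_{j<l\le k}q^{-j-l}v_{jl}$. Summing geometric series in (1) gives
$$(\sigma_i-1)z_k=q^{-i}(\tau-q^{-k})\,v_{i,i+1}\qquad(i<k).\tag{6}$$
So $z_k-\frac{\tau-q^{-k}}{\tau-q^{1-k}}z_{k-1}$ is fixed by $B_{k-1}$. By (2) and (3) it is orthogonal to $V_{k-1}$, and therefore it equals $q^{-k}\zeta$. From (2), (6) and the values of $f_{k-1}$,
$$f_{k-1}(z_k)=\frac{q^{1-k}(q\tau+1)(\tau-q^{-k})}{q-1},\qquad f_{k-1}(z_{k-1})=\frac{\tau q^{1-k}(1-q^{2-k})}{q-1}.$$
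Consequently
$$\langle\zeta,u_{k-1}\rangle=\frac{q(\tau-q^{-k})(\tau^2-q^{-k})}{\tau(q-1)(\tau-q^{1-k})}=q^{-k/2}Q_k,$$
and (5) gives $Q=Q_k$.

Since $\langle v_{12},v_{12}\rangle=Q_2$, the first assertion follows. The product $\det J_n=Q_2\prod_{k\ge3}P_k^{k-2}Q_k$ telescopes to (4). As an identity of rational functions, (4) holds for all complex parameters with $q\ne1$.

Finally, $P_n=Q_n=0$ at generic points of each component of the curve $q^n\tau^2=1$. There $A=C=0$, so the Schur complement of $J_{n-1}$ in $J_n$ vanishes. The rank bound is a closed condition, so it holds along the whole curve. ∎

**Lemma 2.** *Assume $(*)$. If $q^n\tau=1$, then $R=\mathbb Cz_n$ is a trivial module. If $q^n\tau^2=1$, then $V_{n-1}$ is irreducible and $V_n=R\oplus V_{n-1}$. Otherwise $R=0$. In every case $V_{n-1}$ embeds in $L$.*

*Proof.* The two equations cannot both hold, since $\tau\ne1$. In the first case (4) has a simple zero in $\tau$, so $\dim R=1$, and $z_n\in R$ by (6). In the second case $q^{n-1}\tau=(q\tau)^{-1}\neq1$ and $q^{n-1}\tau^2=q^{-1}\ne1$. So $\det J_{n-1}\ne0$, and the rank bound gives the claim. In the remaining case $\det J_n\neq0$. ∎

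We need the exact definite region. For related signature formulas see [Ne]. Let $|q|=|\tau|=1$ and $q\ne1$. After complex conjugation we may assume $0<\alpha\le\frac12$ and $0\le\alpha+\beta<1$.

**Proposition 3.** *With this normalization, $J_n$ is definite if and only if one of the following holds:*

* **(I)** $\ \alpha+\beta>0$, $\ n\alpha+\beta<1$ *and* $n\alpha+2\beta<1$;
* **(II)** $\ \beta>\frac12$ *and* $n\alpha+\beta<1$.

*Proof.* By (4), the form is nondegenerate on these regions and degenerate on their boundaries in $\alpha>0$. So the regions are unions of components of the nondegenerate set. The same is true of the definite set. It therefore suffices to consider generic points, where $S$, $[2]$ and $a_1$ are positive.

By Lemma 1, the form is definite exactly when $[1],\dots,[n-1]$ are positive and all $P_k,Q_k$ have one sign. The first condition says $(n-1)\alpha<1$. It implies that each of the sequences $a_1,\dots,a_n$ and $b_2,\dots,b_n$ changes sign at most once.

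Since $n\ge4$, the $P_k$ then have one sign exactly when the $b_k$ do. Given this, the $Q_k$ have one sign exactly when the $a_k$ do, that is, when $n\alpha+\beta<1$. The two signs agree exactly when $\cos\pi\beta$ has the sign of the $b_k$. Positive $b_k$ give (I), and negative $b_k$ give (II). ∎

**Lemma 4.** *Assume $(*)$ and $c\in\{1,-q\}$. Then $q^2\ne1$. On both $V$ and $L$, the operator $\sigma_1$ has exactly one nontrivial Jordan block, and this block has size two.*

*Proof.* If $q=-1$, then $\tau=c=1$, which is excluded. So $h$ has simple roots, and every eigenvalue of $\sigma_1$ is one of them. By (2), $h(\sigma_1)$ has rank one on $V$ and on $L$. ∎

## 3. The exceptional cases

In Sections 3–5 we assume $(*)$.

**Lemma 5.** *Let $w$ be a vector in a $B_n$-module $M$ such that*
$$\sigma_1w=cw,\qquad\sigma_iw=w\ \ (i\ge3),\qquad h(\sigma_1)\sigma_2w=d\,w,\qquad h(\sigma_2)w=\tau d\,\sigma_1\sigma_2w.$$
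*Then $v_{12}\mapsto w$ extends to a homomorphism $V_n\to M$.*

*Proof.* Put $g_{jk}=(\sigma_{j-1}\cdots\sigma_1)(\sigma_{k-1}\cdots\sigma_2)$ and $w_{jk}=g_{jk}w$. The braid relations give:

* $\sigma_kg_{jk}=g_{j,k+1}$, and $\sigma_jg_{jk}=g_{j+1,k}$ if $j+1<k$;
* $\sigma_jg_{j,j+1}=g_{j,j+1}\sigma_1$;
* $\sigma_ig_{jk}=g_{jk}\sigma_{i'}$ for some $i'\ge3$, if $\{i,i+1\}\cap\{j,k\}=\emptyset$.

So the $w_{jk}$ satisfy all the one-term formulas in (1). The other two formulas are equivalent to
$$h(\sigma_i)w_{ik}=d\,w_{i,i+1},\qquad h(\sigma_i)w_{ji}=\tau d\,w_{i,i+1}.$$
For $j<k<l$, the braid $g=g_{jk}\,\sigma_{l-1}\cdots\sigma_3$ sends $w_{12},w_{13},w_{23}$ to $w_{jk},w_{jl},w_{kl}$. It conjugates $\sigma_1$ to $\sigma_j$ if $k=j+1$, and $\sigma_2$ to $\sigma_k$ if $l=k+1$. Applying $g$ to the last two hypotheses gives the two formulas. ∎

**Case (E1).** Here $\tau=-q^{-3}$ and $c=-q^{-1}$. Condition $(*)$ gives $q^2\ne\pm1$, so $V_4$ and $V_5$ are irreducible by (4).

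Choose $\nu$ with $\nu^2=q^{-1}$. Let $U$ be the five-dimensional Temperley–Lieb module spanned by the noncrossing perfect matchings of six points, with loop value $\nu+\nu^{-1}\ne0$. Thus $e_i^2=(\nu+\nu^{-1})e_i$ and $e_ie_{i\pm1}e_i=e_i$. Each $e_i$ has rank two, and $e_3,e_4,e_5$ have rank one on $e_1U$.

The operators $T_i=1-\nu e_i$ satisfy the braid relations and have eigenvalues $1,1,1,c,c$. Let $\sigma_i$ act on $\Lambda^2U$ by $-q\,\Lambda^2T_i$. Comparing eigenvalues gives
$$h(\sigma_i)=(q^{-1}-1)\,\Lambda^2e_i.$$
Let $w$ span $\Lambda^2(e_1U)$. Then $\sigma_1w=cw$, and $\sigma_iw=w$ for $i\ge3$. For $x\in e_1U$ we have $e_1T_2x=\nu^{-1}x$ and $T_1T_2x=-\nu e_2x$. Hence
$$h(\sigma_1)\sigma_2w=d\,w,\qquad \sigma_1\sigma_2w=q(\Lambda^2e_2)w,\qquad h(\sigma_2)w=\tau d\,\sigma_1\sigma_2w.$$

Lemma 5 gives a map $V_6\to\Lambda^2U$. Its restriction to the irreducible ten-dimensional $B_5$-module $V_5$ is nonzero, hence bijective. So $L\cong\Lambda^2U$ for $n=5,6$, while $L=V_4\subset\Lambda^2U$ for $n=4$. In each case the closure in $GL(L)$ has dimension at most $\dim GL(U)=25$. But $\dim SL(L)\ge35$.

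**Case (E2).** Here $c=-1$. Define a monomial action of $B_4$ on a basis $(x_1,x_2,x_3)$ by listing its images:
$$\sigma_1:(-qx_1,\,x_3,\,x_2),\qquad\sigma_2:(x_2,\,x_1,\,-qx_3),\qquad\sigma_3:(-qx_1,\,-x_3,\,-x_2).$$
The braid relations are immediate. The vector $w=x_2-x_3$ satisfies $\sigma_1w=-w$, $\sigma_3w=w$ and
$$h(\sigma_1)\sigma_2w=d\,w,\qquad h(\sigma_2)w=(1-q)(x_2-x_1),\qquad\sigma_1\sigma_2w=q(x_2-x_1).$$
So Lemma 5 applies. The resulting map is bijective on $V_3$, which is irreducible by Lemma 2. Hence $L$ is this monomial module.

**Case (E3).** Here $q^4\tau=1$. Up to complex conjugation, the Galois conjugates of the parameters have $(\alpha,\beta)=(\frac1{10},\frac35)$ or $(\frac3{10},-\frac15)$. These points lie on the boundaries of (II) and (I), respectively. So $J$ is semidefinite, and induces a definite form on $L$, at every embedding of $\mathbb Q(q)$. The group also preserves the $\mathbb Z[q]$-lattice spanned by the images of the $v_{jk}$. Its image in $GL(L)$ is therefore finite.

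This proves the last assertion of Theorem C.

## 4. The image is infinite

**Proposition 6.** *Outside (E2) and (E3), the image of $B_n$ in $PGL(L)$ is infinite.*

*Proof.* Suppose it is finite. Since $V_3$ embeds in $L$, the numbers $1,-q,c$ are eigenvalues of $\sigma_1$ on $L$. So $q$ and $\tau$ are roots of unity. The determinant then has finite order, and the image in $GL(L)$ is finite. The same holds at every Galois conjugate of $(q,\tau)$. By Lemma 4, $c\notin\{1,-q\}$.

If $n=4$ and $q^4\tau^2=1$, then $c=\pm1$, and both values have been excluded. So by Lemma 2, either $V_4$ embeds in $L$, or $n=4$ and $R=\mathbb Cz_4$.

On the Burau module $V_4/V_3$, the braid $\sigma_1\sigma_2^{-1}$ has eigenvalues $1,\lambda,\lambda^{-1}$, where $\lambda+\lambda^{-1}=1-q-q^{-1}$. In both cases $\lambda$ is an eigenvalue on $L$, so $|\lambda|=1$. Thus every conjugate of $q$ has real part at least $-\frac12$.

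Let $N$ be the order of $q$. Then
$$N\in\{3,4,6,10\}.$$
Indeed, every other $N\ge2$ has a coprime residue $m$ with $\frac13<\frac mN\le\frac12$. Take $m=1$ for $N=2$. Otherwise take $m=\frac{N-1}2$, $\frac N2-1$ or $\frac N2-2$, according as $N$ is odd, $0$ mod $4$, or $2$ mod $4$.

Suppose first that $n=4$ and $q^4\tau=1$. The four values of $N$ give, respectively, $q\tau=1$, $\tau=1$, $c=-q$, and (E3). All are excluded.

So $V_4$ embeds in $L$, and $B_4$ acts on it through a finite group. Being completely reducible with a unique maximal submodule, $V_4$ is irreducible. By Schur's lemma, $J_4$ is then definite at every Galois conjugate.

Apply Proposition 3 with $n=4$. It gives $3\alpha<1$, so $N\neq3$. For $\alpha\in\{\frac16,\frac14,\frac3{10}\}$, condition (II) is impossible, so (I) holds.

If $N=6$, then (I) gives $|\beta|<\frac16$. So every conjugate of the nonzero algebraic integer $1-\tau$ has modulus less than $1$. This is impossible.

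If $N=4$ or $10$, consider the algebraic integer $\eta=(1-q\tau)(1-q^4\tau)$. It is nonzero by (4). In region (I), the numbers $x=\alpha+\beta$ and $x'=1-4\alpha-\beta$ are positive, with sum $1-3\alpha$. Hence
$$|\eta|=4\sin(\pi x)\sin(\pi x')\le\pi^2(1-3\alpha)^2.$$
For $N=4$, every conjugate of $\eta$ has modulus at most $\pi^2/16<1$. For $N=10$, half of the embeddings of $\mathbb Q(q,\tau)$ give $|\eta|\le\pi^2/100<\frac14$, and the others give $|\eta|\le4$. In both cases the norm of $\eta$ has modulus less than $1$, a contradiction. ∎

## 5. Proof of Theorem C

Assume that none of (E1)–(E3) holds. Let $H\subseteq GL(L)$ be the Zariski closure of the group generated by the scalars and the image of $B_n$. Put $K=(H\cap SL(L))^\circ$ and $\mathfrak k=\operatorname{Lie}K$. The group $K$ is normal in $H$, and it is nontrivial by Proposition 6.

### Step 1. $L$ is an isotypic $K$-module.

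By Clifford's theorem, $L$ is a semisimple $K$-module, and $B_n$ permutes its isotypic components transitively. Suppose there are at least two. The $\sigma_i$ are conjugate, so $\sigma_1$ has a cycle of some length $\ell\ge2$ on the components. On the sum of the components in this cycle, the spectrum of $\sigma_1$, with multiplicities, is invariant under the $\ell$-th roots of unity (compare [LRW, §2]).

If $\ell\ge3$, then $\{1,-q,c\}$ is the set of cube roots of unity. This gives $c=q^2$ and $\tau=1$, contrary to $(*)$.

So every nontrivial cycle has length two. Since $q\ne1$, each pair of opposite eigenvalues contains an eigenvalue outside $\{1,-q\}$. Counted with multiplicity, there is at most one such eigenvalue. Therefore the components are lines, $\sigma_1$ acts on them as a single transposition, and $c\in\{-1,q\}$. By $(*)$, $c=-1$.

A transitive group generated by $n-1$ transpositions has degree at most $n$. So $\binom{n-1}2\le\dim L\le n$, which forces $n=4$. This is (E2), a contradiction.

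### Step 2. $K$ is normalized by a pseudo-reflection.

Note that $c\ne q^2$ by $(*)$. There are three cases.

*(a) $c\in\{1,-q\}$.* The unipotent part of $\sigma_1$ lies in $H$. It is a pseudo-reflection by Lemma 4.

*(b) $c\notin\{1,-q,-q^{-1}\}$.* Then $L=\mathbb Cv_{12}\oplus\ker f_1$, and $\sigma_1$ preserves both summands. Let $r$ act by $-1$ on the first and by $1$ on the second.

On block diagonal endomorphisms, the eigenvalues of $\operatorname{Ad}\sigma_1$ lie in $\{1,-q,-q^{-1}\}$. On block off-diagonal endomorphisms, they lie in $\{c^{\pm1},(-c/q)^{\pm1}\}$. These sets are disjoint, because $c\notin\{1,-q,-q^{-1},q^2\}$. So $\operatorname{Ad}r$ is a polynomial in $\operatorname{Ad}\sigma_1$. It therefore preserves $\mathfrak k$, and $r$ normalizes $K$.

*(c) $c=-q^{-1}$.* Since (E1) is excluded, $n\ge7$. By Section 3, the proper subspace $V_5\subset L$ is the irreducible $B_5$-module $\Lambda^2U$. In particular $U$ is irreducible under $B_5$.

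Define $K_U\subseteq SL(U)$ from $B_5$ in the same way as $K$. It is nontrivial by Proposition 6 for five strands. The operator $T_1$ has eigenvalues $1,1,1,c,c$ with $c\ne\pm1$. So the spectral argument of Step 1 shows that $U$ is $K_U$-isotypic. As $5$ is prime, $U$ is $K_U$-irreducible.

The proper connected irreducible subgroups of $SL_5$ are $SO_5$ and the principal $PSL_2$. Each preserves a bilinear form that is unique up to scale, so its normalizer consists of similitudes. But $T_1$ is not conjugate to any multiple of $T_1^{-1}$, so it is not a similitude. Hence $K_U=SL(U)$.

By Levi's theorem, the Lie algebra of the closure of $B_5$ in $GL(L)$ contains a subalgebra $\mathfrak s\cong\mathfrak{sl}_5$ acting on $V_5$ as on $\Lambda^2U$. Clearly $\mathfrak s\subseteq\mathfrak k$. The $B_5$-composition factors of $L/V_5$ have dimension at most four, so $\mathfrak s$ acts trivially on them. Thus $L=V_5\oplus W$, with $W\neq0$ a trivial $\mathfrak s$-module.

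The subspace $V_5$ is not $K$-invariant. Otherwise Step 1 would make $L$ a sum of copies of $V_5$ as an $\mathfrak s$-module.

The action of the centre of $SL_5$ shows that $\operatorname{Hom}(V_5,W)$ is a full $\mathfrak s$-isotypic component of $\operatorname{End}L$. It follows that $\mathfrak k\cap\operatorname{Hom}(V_5,W)=\operatorname{Hom}(V_5,W')$ for some nonzero $W'\subseteq W$. This space contains a nilpotent operator of rank one. Its exponential is a pseudo-reflection in $K$.

### Step 3. $K$ is $SL(L)$, $SO(L)$ or $Sp(L)$.

By Step 1, $L=M\otimes\mathbb C^m$ with $M$ irreducible under $K$. Since $K$ is a nontrivial connected subgroup of $SL(L)$, we have $\dim M\ge2$. The pseudo-reflection $r$ from Step 2 normalizes the algebra $\operatorname{End}(M)\otimes1$ spanned by $K$. So $r=r_1\otimes r_2$, and one of the two factors is not scalar.

Suppose $m\ge2$, and triangularize the other factor. Then $r-1$ is block triangular with at least two nonzero diagonal blocks. This contradicts $\operatorname{rank}(r-1)=1$. So $m=1$, and Theorem BH applies.

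### Step 4. $K=SL(L)$.

Suppose not. Then $\sigma_1$ normalizes $SO(L)$ or $Sp(L)$, so it is conjugate to $\mu\sigma_1^{-1}$ for some $\mu\in\mathbb C^*$. The involution $x\mapsto\mu/x$ thus permutes the eigenvalues of $\sigma_1$ and preserves their Jordan types.

*Suppose $c\in\{1,-q\}$.* By Lemma 4 the two eigenvalues have different Jordan types, so both are fixed. Then $q^2=1$, contradicting that lemma.

*Suppose $c\notin\{1,-q\}$ and $q^n\tau^2\ne1$.* On $L$, the eigenvalues $1,-q,c$ have multiplicities
$$\tbinom{n-1}2-\dim R,\qquad n-2,\qquad 1,$$
where $\dim R\le1$, and the first two are added if $q=-1$. So $c$ is the only simple eigenvalue, and $\mu=c^2$.

If the involution fixes $1$ and $-q$, then $c^2=q^2=1$. This gives $\tau^2=1$, contrary to $(*)$. Otherwise it exchanges them. Equality of their multiplicities forces $n=4$ and $\dim R=1$, so $c=q^{-2}$. Now $c^2=-q$ gives $q^5=-1$, and we are in (E3), a contradiction.

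These two cases prove $K=SL(L)$ for all non-exceptional parameters with $q^n\tau^2\ne1$, for every $n\ge4$.

*Suppose $c\notin\{1,-q\}$ and $q^n\tau^2=1$.* If $n=4$, then $c=-1$, which is (E2). So $n\ge5$. By Lemma 2, $L$ restricts to the irreducible $B_{n-1}$-module $V_{n-1}$.

The triple $(n-1,q,t)$ is not in (E2) or (E3), since $V_4$ is reducible there. If it were in (E1), we would have $q^6\tau^2=1=q^n\tau^2$ with $5\le n\le7$. This forces $n=6$, so $(n,q,t)$ would itself be in (E1). The cases already proved therefore apply to $B_{n-1}$, and give $K=SL(L)$.

Taking commutators removes the scalars. So the image of $G$ in $GL(L)$ contains $SL(L)$.

### Step 5. Passing from $L$ to $V$.

Let $\mathfrak a=\{X\in\operatorname{Lie}G:XR=0\}$. This is a $G$-invariant ideal. We claim that its image in $\mathfrak{gl}(L)$ is not scalar.

If it were, the subalgebra $\operatorname{Lie}G/\mathfrak a$ of $\mathfrak{gl}(R)$ would map onto $\mathfrak{pgl}(L)$. This is impossible when $\dim R<\dim L$. By Lemma 2, the only other case is $n=4$, $c=1$. There, by Lemma 4, the logarithm of the unipotent part of $\sigma_1$ is a nonzero multiple of $h(\sigma_1)$. It kills $R$ and has rank one on $L$. This proves the claim.

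So the image of $\mathfrak a$ contains $\mathfrak{sl}(L)$. Lift $\mathfrak{sl}(L)$ to $\mathfrak a$ by Levi's theorem, and choose a complement $L'$ to $R$ that is invariant under the lift. Then
$$\mathfrak{sl}(L')\subseteq\mathfrak a\subseteq\mathfrak{gl}(L')\oplus\operatorname{Hom}(L',R).$$
The two summands on the right have no common $\mathfrak{sl}(L')$-constituent. Hence $\mathfrak a=\mathfrak a_0\oplus\operatorname{Hom}(L',R')$, with $\mathfrak{sl}(L')\subseteq\mathfrak a_0\subseteq\mathfrak{gl}(L')$ and $R'\subseteq R$.

The subspace $\mathfrak aV=L'\oplus R'$ is a $B_n$-submodule not contained in $R$. It therefore equals $V$, and $R'=R$. Thus $\mathfrak a$ contains the Lie algebra of the connected group $\{g\in SL(V):g|_R=\mathrm{id}\}$. ∎

## 6. Proofs of Theorems A and B

**Proof of Theorem A.** The stated conditions give $(*)$ and $R=0$. They also exclude (E1)–(E3), because $R\ne0$ in (E2), in (E3), and in (E1) with $n=6$. So $G\supseteq SL(V)$ by Theorem C.

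Conversely, suppose one of the conditions fails.

* If $q=1$, the matrices (1) are monomial.
* If $q\ne1$ and $(t-1)(qt+1)(q^nt+1)(q^nt^2-1)=0$, then $V$ is reducible by (4).
* If $t=-1$, then $V$ has the character of the symmetric square of the reduced Burau representation ([Kr]; see [St, Lemma 1]). So either $V$ is reducible, or $\dim G\le(n-1)^2<p^2-1$.
* In the remaining case $(*)$ holds, $n\le5$ and $q^3t=1$. This is (E1).

In none of these cases does $G$ contain $SL(V)$. The last assertion follows from $\det\sigma_i=-t(-q)^n$. ∎

**Proof of Theorem B.** If $J$ is definite, then (4) is nonzero, and the conditions of Theorem A reduce to those in part 1. They are necessary, since $SU(J)$ is Zariski dense in $SL(V)$.

Now assume the conditions of Theorem A. Let $\mathfrak h\subseteq\mathfrak u(J)$ be the Lie algebra of $\overline\Gamma$. Its complexification is normalized by $\Gamma$, hence by $SL(V)$. So either $\overline\Gamma\supseteq SU(J)$, or $\mathfrak h$ consists of scalars.

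*Part 1.* The group $\overline\Gamma$ is compact. If $\mathfrak h$ were scalar, $\Gamma$ would be finite modulo scalars, contrary to Theorem A.

*Part 2.* It suffices to find a diagonalizable element of $\Gamma$ whose eigenvalues have modulus one and include both $1$ and a number of infinite order. The closure of the group it generates then has a non-scalar Lie algebra.

If $1,-q,c$ are distinct, take $\sigma_1$. It is annihilated by $(x-c)h(x)$, so it is diagonalizable.

Otherwise take $\Delta=(\sigma_1\sigma_2)^3$. It is central in $B_3$, and $V_3$ is generically irreducible, so $\Delta$ acts on $V_3$ by a scalar in $\mathbb Z[q^{\pm1},\tau^{\pm1}]$. Taking determinants shows that this scalar is $q^6\tau^2$. On the Burau and trivial summands of $V/V_3$, the element $\Delta$ is annihilated by $(x-1)(x-q^3)$, and both roots occur. In the cases $q=-1$, $c=1$ and $c=-q$, the triple $(1,q^3,q^6\tau^2)$ equals, respectively,
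$$(1,-1,\tau^2),\qquad(1,q^3,q^2),\qquad(1,q^3,q^4).$$
In the first case $\tau$ has infinite order, and in the other two $q$ does. So the three entries are distinct, and $\Delta$ is the required element.

*Part 3.* The determinant has finite order, so a scalar $\mathfrak h$ is zero. Then $\Gamma$ is discrete, and $J$ is indefinite by part 1.

Finally, a closed subgroup of $U(J)$ containing $SU(J)$ is determined by its group of determinants. ∎

## References

[BH] F. Beukers, G. Heckman, *Monodromy for the hypergeometric function ${}_nF_{n-1}$*, Invent. Math. 95 (1989), 325–354.

[Bu] R. Budney, *On the image of the Lawrence–Krammer representation*, arXiv:math/0202246.

[Ka] N. Katz, *Exponential Sums and Differential Equations*, Ann. of Math. Studies 124, Princeton, 1990.

[Kr] D. Krammer, *The braid group $B_4$ is linear*, Invent. Math. 142 (2000), 451–486.

[LR] M. Larsen, E. Rowell, *An algebra-level version of a link-polynomial identity of Lickorish*, arXiv:math/0605455.

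[LRW] M. Larsen, E. Rowell, Z. Wang, *The $N$-eigenvalue problem and two applications*, arXiv:math/0506025.

[LW] C. Levaillant, D. Wales, *Parameters for which the Lawrence–Krammer representation is reducible*, arXiv:0901.3856.

[M1] I. Marin, *Sur les représentations de Krammer génériques*, arXiv:math/0504143.

[M2] I. Marin, *Braids inside the Birman–Wenzl–Murakami algebra*, arXiv:0911.2188.

[Ne] H. Negami, *A closed signature formula for the Katz–Long–Moody Hermitian form*, arXiv:2609.11793.

[RS] H. Rui, M. Si, *Gram determinants and semisimplicity criteria for Birman–Wenzl algebras*, J. Reine Angew. Math. 631 (2009).

[So] W. T. Song, *The Lawrence–Krammer representation is unitary*, arXiv:math/0202214.

[St] A. Stoimenow, *The density of Lawrence–Krammer and non-conjugate braid representations of links*, arXiv:0809.0033.
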